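# Multiphonon threshold of Bose polarons in the quantum Cherenkov regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the lower edge of the spectrum of a fast impurity in a three-dimensional Bose-Einstein condensate (BEC), described by the Bogoliubov-Fröhlich Hamiltonian with an ultraviolet cutoff. Seetharam *et al.* found variationally that the quasiparticle residue vanishes above a critical momentum. We prove what replaces the quasiparticle peak, for every nonzero coupling and every mass ratio. When the total momentum $P$ exceeds a finite value $P_*$, the spectral weight within $\varepsilon$ of the ground state energy is $\exp[-(1+o(1))N\ln N]$. Here $N=[\alpha(P-P_*)^3/\varepsilon]^{1/2}$, and $\alpha$ is the cubic coefficient of the phonon dispersion. Equivalently, the imaginary-time Green's function carries a stretched exponential in $\tau^{1/3}(\ln\tau)^{2/3}$, whose coefficient we find exactly. The coupling, the impurity mass and the cutoff enter only through $P_*$. It follows that the Loschmidt echo can have neither an exponential tail nor a power-law tail oscillating at the ground state energy.

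## I. Introduction

A slow impurity in a superfluid forms a polaron, which appears as a sharp line at the bottom of its spectrum. A fast impurity radiates sound, and the line is lost. Ultracold gases give access to both situations. Bose polarons have been observed by radio frequency (RF) spectroscopy [1,2], and strongly coupled supersonic impurities have recently been realized [3]. Reference [4] reviews the field.

Building on the mean-field theory of Ref. [5], Seetharam, Shchadilova, Grusdt, Zvonarev and Demler studied the passage between the two regimes with a coherent state ansatz [6,7]. Their numerics indicate a quantum Cherenkov transition of the finite momentum ground state (FMGS). Above it, the energy is linear in the momentum, the phonon number diverges, the residue $Z$ vanishes, and the Loschmidt echo decays as a power law. Weak coupling treatments predict an exponential decay of the echo instead [8,9].

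Exact results have concerned the energy and the existence of a ground state. Hinrichs and Lampart proved that the Bogoliubov-Fröhlich model has a ground state when the momentum is less than the bare mass times the speed of sound [10]. For other polaron models, Polzer gave a criterion for the absence of ground states at large momentum [11], and Schmidt proved their absence for optical phonons [12]. We know of no earlier determination of the spectrum near the FMGS of a supersonic Bose polaron. The closest precedent is the study by Iordanskii and Pitaevskii of excitations in helium II that can decay only into $n\gg1$ nearly collinear phonons [13]. The kinematic picture used below, and the appearance of exponents of order $n\ln n$, come from that work.

In this paper, we obtain the threshold law of the Cherenkov regime, including its coefficient, by proving matching upper and lower bounds. Our main tool is the positivity of the imaginary-time diagrams. This positivity underlies diagrammatic Monte Carlo [14] and the point process representations of Refs. [11,15], and the expansion was justified in great generality by Desio and Seiringer [16]. No numerical input is used.

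Section II states the results, and Sec. III sets up the model and its diagrams. The threshold law is proved in Sec. IV and applied to the echo in Sec. V. Section VI concludes. Three appendices contain the longer derivations.

## II. Summary of Results

We set $\hbar=1$ and measure times in units of $\xi/c$, where $\xi$ is the healing length and $c$ the speed of sound. The impurity and boson masses are $m_I$ and $m_B$. The phonon dispersion is

$$\omega_k=ck\sqrt{1+\xi^2k^2/2}=ck+\alpha k^3+O(k^5),\qquad \alpha=\frac{c\xi^2}{4}=\frac{1}{8m_B^2c}.\tag{1}$$

Let $\hat H(\mathbf P)$ be the Hamiltonian (10) at total momentum $\mathbf P$, and let $E(P)$ be the bottom of its spectrum. The state $|0\rangle$ is the bare impurity without phonons. Put $E_*=\inf_P[E(P)-cP]$, and define

$$\begin{aligned}
W(\varepsilon)&=\langle0|\,\mathbf 1\big(\hat H(\mathbf P)\le E(P)+\varepsilon\big)|0\rangle,\\
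G(P,\tau)&=e^{\tau(E_*+cP)}\langle0|e^{-\tau\hat H(\mathbf P)}|0\rangle,\\
S(t)&=e^{itE(P)}\langle0|e^{-it\hat H(\mathbf P)}|0\rangle .
\end{aligned}\tag{2}$$

These are the integrated RF injection spectrum, the imaginary-time Green's function and the Loschmidt echo. The residue is $Z=W(0)$.

**(I) *FMGS threshold.*** For every nonzero coupling, every mass ratio and every finite cutoff, there is a finite momentum $P_*$ with the following properties. Let $Q=P-P_*>0$. Then

$$E(P)=E_*+cP,\tag{3}$$

and as $\tau\to\infty$,

$$-\ln G(P,\tau)=(1+o(1))\,Q\lambda_\tau,\qquad \lambda_\tau=\Big(\frac{3\alpha}{4}\Big)^{1/3}\tau^{1/3}(\ln\tau)^{2/3}.\tag{4}$$

As $\varepsilon\to0$, the spectral weight obeys

$$-\ln W(\varepsilon)=(1+o(1))\,N_\varepsilon\ln N_\varepsilon,\qquad N_\varepsilon=\sqrt{\alpha Q^3/\varepsilon}.\tag{5}$$

Every state of momentum $\mathbf P$ and mean energy at most $E(P)+\varepsilon$ has a mean phonon number

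$$\langle\hat N\rangle\ge(1-o(1))\,N_\varepsilon.\tag{6}$$

Equation (5) implies $Z=0$, and shows that the pole is replaced by an essential singularity. The number $N_\varepsilon$ has a simple meaning. If $N$ collinear phonons share the momentum $Q$ equally, their energy exceeds $cQ$ by about $\alpha Q^3/N^2$, which equals $\varepsilon$ at $N=N_\varepsilon$.

The momentum $P_*$ is that of a polaron whose velocity approaches $c$ from above, as made precise in Sec. III B. In terms of the coupling function $v_k$ of Eq. (11),

$$m_Ic\le P_*\le m_Ic+\int d^3k\,\frac{k\,v_k^2}{(\omega_k-ck_z)^2}<\infty.\tag{7}$$

**(II) *Dynamics.*** For $P>P_*$, the echo satisfies

$$\limsup_{t\to\infty}\frac{\ln|S(t)|}{\lambda_t}\ge-\frac{\sqrt3}{2}\,Q,\tag{8}$$

so it does not decay exponentially. It also cannot have the form

$$S(t)=(s_0+o(1))\,t^{-\gamma}e^{i\theta(t)},\qquad s_0\ne0,\quad \theta'(t)=O(t^{-\beta}),\tag{9}$$

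for any $\gamma$, any $\beta>0$ and any real phase $\theta$.

These statements have three limitations. They concern the Fröhlich Hamiltonian with a cutoff, and do not cover the two-phonon vertices that Ref. [6] keeps in its variational treatment. We do not prove that the linear part of $E(P)$ begins exactly at $P_*$, only that it begins between $m_Ic$ and $P_*$. Finally, result (II) constrains the real-time echo but does not determine its asymptotics.

## III. System

### A. Hamiltonian

After the Lee-Low-Pines transformation [17], the Bogoliubov-Fröhlich Hamiltonian in infinite volume is

$$\hat H(\mathbf P)=\frac{(\mathbf P-\hat{\mathbf K})^2}{2m_I}+\int d^3k\,\Big[\omega_k\hat b^\dagger_{\mathbf k}\hat b_{\mathbf k}-v_k(\hat b_{\mathbf k}+\hat b^\dagger_{\mathbf k})\Big].\tag{10}$$

Here $\hat{\mathbf K}$ is the total phonon momentum, and

$$v_k=|g_{\rm IB}|\sqrt{\frac{n_0}{(2\pi)^3}\,\frac{k^2}{2m_B\omega_k}}\;\mathbf 1(k\le\Lambda),\tag{11}$$

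with $n_0$ the condensate density. We have dropped the constant $g_{\rm IB}n_0$ and absorbed the sign of the coupling $g_{\rm IB}\neq0$ into $\hat b_{\mathbf k}$.

The letter $C$ denotes positive constants that may change from line to line. They may depend on the model, on $P$ and on other fixed parameters, but not on quantities sent to a limit. For example, $k/C\le v_k^2\le Ck$ for $k\le\Lambda$.

### B. Co-moving frame

In a frame moving along $\hat{\mathbf z}$ with speed $c$, a phonon has the energy

$$\tilde\omega_{\mathbf k}=\omega_k-ck_z=d_k+ck(1-\cos\vartheta),\qquad d_k=\omega_k-ck .$$

The ratio $d_k/k$ is increasing, and $k^3/C\le d_k\le\alpha k^3$ for $k\le\Lambda$. The angular integral of $1/\tilde\omega_{\mathbf k}$ is $(2\pi/ck)\ln(1+2ck/d_k)$. That of $1/(\tilde\omega_{\mathbf k}+\kappa)^2$ is at most $2\pi/[ck(d_k+\kappa)]$. Hence, for small $\rho$ and $\kappa$,

$$\begin{gathered}
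\int_{k\le\rho}\frac{v^2}{\tilde\omega}\le C\rho^3\ln\frac1\rho,\qquad \int_{k\le\rho}\frac{k\,v^2}{\tilde\omega^2}\le C\rho,\\
\int_{k>\rho}\frac{v^2}{\tilde\omega^2}\le C\ln\frac1\rho,\qquad \int\frac{v^2}{(\tilde\omega+\kappa)^2}\le C\ln\frac1\kappa .
\end{gathered}\tag{12}$$

The first two integrals are also finite when taken over all $\mathbf k$. Completing the square in the impurity momentum and in each phonon mode gives $\hat H(\mathbf P)-cP_z\ge-m_Ic^2/2-\int v^2/\tilde\omega$. Thus $E_*$ is finite.

We also need frames that move slightly faster than sound, stabilized by a small phonon gap. The required gap follows from

$$\max_{k\ge0}\,(uk-\alpha k^3)=A_0u^{3/2},\qquad A_0=\sqrt{4/(27\alpha)}.\tag{13}$$

Fix $A>A_0$. For $u\ge0$, put $\kappa=Au^{3/2}$ and

$$\begin{aligned}
\mathcal H_u(\mathbf P)&=\hat H(\mathbf P)+\kappa\hat N-(c+u)P_z-E_*\\
&=T_u(\mathbf P-\hat{\mathbf K})+\int d^3k\,\Big[w_{\mathbf k}\hat b^\dagger_{\mathbf k}\hat b_{\mathbf k}-v_k(\hat b_{\mathbf k}+\hat b^\dagger_{\mathbf k})\Big],
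\end{aligned}\tag{14}$$

where

$$T_u(\mathbf p)=\frac{p^2}{2m_I}-(c+u)p_z-E_*,\qquad w_{\mathbf k}=\tilde\omega_{\mathbf k}+\kappa-uk_z .$$

Choose $\delta\in(0,1)$ with $A_0\le(1-\delta)^2A$. For all small $u$ and all $\mathbf k$,

$$uk\le(1-\delta)(d_k+\kappa),\qquad\text{and hence}\qquad w_{\mathbf k}\ge\delta(\tilde\omega_{\mathbf k}+\kappa).\tag{15}$$

To see this, take $k_0$ such that $d_k\ge(1-\delta)\alpha k^3$ for $k\le k_0$. In that range, apply Eq. (13) with $(1-\delta)^2\alpha$ in place of $\alpha$. For $k>k_0$, it suffices that $u\le(1-\delta)d_{k_0}/k_0$.

Let $e(u)=\inf_{\mathbf P}\inf\operatorname{spec}\mathcal H_u(\mathbf P)$, so that $e(0)=0$. Appendix A shows that for small $u>0$ this infimum is attained at a momentum $p(u)\hat{\mathbf z}$ by a normalized ground state $|\psi_u\rangle$. It also shows that

$$P_*\equiv\lim_{u\to0^+}p(u)\ \text{ exists and is finite},\tag{16}$$

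$$-u\,p(u)\le e(u)\le-uP_*+Cu^{3/2}\ln(1/u),\tag{17}$$

$$\langle0|\psi_u\rangle\ge e^{-C\ln^2u}.\tag{18}$$

Equation (16) defines $P_*$. Once Eq. (4) is proved, it shows that $P_*$ depends neither on $A$ nor on the choice of minimizers.

### C. Diagrammatic expansion

A phonon line $(s,t,\mathbf k)$ is emitted at time $s$ and absorbed at time $t$, with $0<s<t<\tau$. A diagram $X$ is a finite set of lines. We write $\mathbf K_X(r)$ for the total momentum of the lines present at time $r$.

Let $\nu$ be a positive measure on lines, with finite total mass $|\nu|$, and abbreviate $\sum_X^\nu=\sum_{n\ge0}\frac1{n!}\int\nu^{\otimes n}(dX)$. For a piecewise constant path $\mathbf f(r)$, define

$$D_u[\nu;\mathbf f]=\sum\nolimits_X^\nu\exp\Big[-\int_0^\tau T_u\big(\mathbf f(r)-\mathbf K_X(r)\big)\,dr\Big].\tag{19}$$

Take $\nu_u=v_k^2e^{-w_{\mathbf k}(t-s)}\,ds\,dt\,d^3k$. The Dyson expansion in the linear term of Eq. (14), followed by Wick's theorem, gives

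$$D_u[\nu_u;\mathbf f]=\langle0|\,\mathcal T e^{-\int_0^\tau\mathcal H_u(\mathbf f(r))\,dr}|0\rangle ,\tag{20}$$

where $\mathcal T$ denotes time ordering. For constant $\mathbf f$ this is Theorem 1(a) of Ref. [16], in the form used in Ref. [11]. For piecewise constant $\mathbf f$, one multiplies the expansions of the successive intervals before contracting. The series converges absolutely because $T_u$ is bounded below and $|\nu_u|<\infty$. In particular, $G(P,\tau)=D_0[\nu_0;P\hat{\mathbf z}]$.

If there are two species of lines, the second one only shifts the momentum available to the first:

$$D_u[\nu+\nu';\mathbf f]=\sum\nolimits_Y^{\nu'}D_u[\nu;\mathbf f-\mathbf K_Y].\tag{21}$$

Since $\mathcal H_u(\mathbf P)\ge e(u)$ at every momentum, the operator in Eq. (20) has norm at most $e^{-\tau e(u)}$ for every path. Also $\sum_Y^{\nu'}1=e^{|\nu'|}$. For any $\nu'\ge0$ and any $\mathbf f$, we therefore have

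$$D_u[\nu_u+\nu';\mathbf f]\le e^{-\tau e(u)+|\nu'|}.\tag{22}$$

## IV. FMGS Threshold

Throughout this section, $P>P_*$ and $L=\ln\tau$.

### A. Upper bound

Fix $\eta\in(0,1)$ and take $u=(1-\eta)\lambda_\tau/\tau$. This choice gives

$$\tau A_0u^{3/2}=\tfrac13(1-\eta)^{3/2}L,\qquad \tau\kappa\le CL.\tag{23}$$

In every diagram, $\tau P=\int_0^\tau[P-K_{X,z}(r)]\,dr+\sum_{\rm lines}k_z(t-s)$. Distributing the factor $e^{u\tau P}$ accordingly, we find

$$e^{u\tau P}G(P,\tau)=D_u[\nu_u+\nu';P\hat{\mathbf z}],$$

$$\nu'=v_k^2\,e^{-(\tilde\omega_{\mathbf k}-uk_z)(t-s)}\big(1-e^{-\kappa(t-s)}\big)\,ds\,dt\,d^3k .$$

Equations (22) and (17) then yield

$$\ln G(P,\tau)\le-u\tau\,[P-p(u)]+|\nu'|.\tag{24}$$

To estimate $|\nu'|$, use $1-e^{-\kappa t}\le\kappa t$ and $k_z\le k$. The angular integral of $e^{-ck(1-\cos\vartheta)t}$ is at most $2\pi/(ckt)$. Therefore

$$|\nu'|\le C\tau\kappa\int_0^\Lambda k^2\,dk\int_0^\tau e^{-(d_k-uk)t}\,dt .\tag{25}$$

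Split the momentum integral at $k_u=2\sqrt{u/\alpha}$. For $k>k_u$ and small $u$, we have $d_k-uk\ge d_k/2\ge k^3/C$. This range contributes at most $CL$ to the double integral.

For $k\le k_u$ and $t\le\tau$, Eqs. (1), (13) and (23) give

$$(uk-d_k)t\le\tau A_0u^{3/2}+C\tau u^{5/2}\le\tfrac13(1-\eta)L+o(1).$$

This range contributes at most $C\tau k_u^3\,\tau^{(1-\eta)/3}\le CL\,\tau^{(1-\eta)/3}$.

Hence $|\nu'|\le CL^2\tau^{(1-\eta)/3}=o(\lambda_\tau)$. We insert this in Eq. (24), use $p(u)\to P_*$, and let $\eta\to0$. The result is

$$\ln G(P,\tau)\le-(1-o(1))\,Q\lambda_\tau.\tag{26}$$

### B. Lower bound

We first reduce the interacting problem to one involving soft phonons alone. Let $\mathcal C$ be a set of lines, and let $\sigma$ be the measure $\nu_0/2$ restricted to $\mathcal C$. For any reference momentum $P_0$, we claim that

$$G(P,\tau)\ge G(P_0,\tau)^2\,e^{-2|\sigma|}\,\Xi,\tag{27}$$

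where

$$\Xi=\sum\nolimits_Y^\sigma\exp\Big[-\frac1{m_I}\int_0^\tau\big|(P-P_0)\hat{\mathbf z}-\mathbf K_Y(r)\big|^2dr\Big].\tag{28}$$

Consider a diagram with $n$ lines in $\mathcal C$. Replacing $\nu_0$ by $\nu_0-\sigma$ multiplies its weight by $2^{-n}$, and replacing $\nu_0$ by $\nu_0+2\sigma$ multiplies it by $2^n$. In addition,

$$T_0(\mathbf p+\mathbf h)+T_0(\mathbf p-\mathbf h)=2T_0(\mathbf p)+h^2/m_I .$$

For any piecewise constant $\mathbf h(r)$, the Cauchy-Schwarz inequality over diagrams therefore gives

$$G(P_0,\tau)^2\,e^{-\int h^2dr/m_I}\le D_0[\nu_0-\sigma;P_0\hat{\mathbf z}+\mathbf h]\;D_0[\nu_0+2\sigma;P_0\hat{\mathbf z}-\mathbf h].\tag{29}$$

The last factor is at most $e^{2|\sigma|}$, by Eq. (22). By Eq. (21),

$$G(P,\tau)=\sum\nolimits_Y^\sigma D_0[\nu_0-\sigma;P\hat{\mathbf z}-\mathbf K_Y].$$

Applying Eq. (29) to each term, with $\mathbf h=(P-P_0)\hat{\mathbf z}-\mathbf K_Y$, proves Eq. (27).

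We now choose $P_0=p(u)$ with $u=\tau^{-2/3}$, so that $P-P_0\to Q$. A phonon gap reduces the weight of every diagram. Thus Eqs. (16)-(18) give

$$\begin{aligned}
G(P_0,\tau)&\ge\langle0|e^{-\tau[\mathcal H_0(P_0\hat{\mathbf z})+\kappa\hat N]}|0\rangle\\
&\ge\langle0|\psi_u\rangle^2\,e^{-\tau[e(u)+up(u)]}=e^{-o(\tau^{1/3})}.
\end{aligned}\tag{30}$$

It remains to bound $\Xi$. We use $N\simeq Q(6\alpha\tau/L)^{1/3}$ nearly collinear lines that span almost the whole interval. Their phase space costs $N\ln N\simeq NL/3$ in the exponent, and their energy costs $\tau\alpha Q^3/N^2\simeq NL/6$. To collect that much phase space, the lines must be emitted gradually. In the meantime a smaller number of harder phonons holds the excess momentum, which keeps the exponent in Eq. (28) small.

Appendix B carries out this construction, and proves that

$$|\sigma|\le CL^5,\qquad \ln\Xi\ge-(1+o(1))\,Q\lambda_\tau .\tag{31}$$

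Equations (26), (27), (30) and (31) together prove Eq. (4).

### C. Energy, spectral weight and phonon number

We have $\mathcal H_0(P\hat{\mathbf z})\ge0$, and $G$ decays more slowly than any exponential. The spectrum of $\mathcal H_0(P\hat{\mathbf z})$ therefore starts at zero, which is Eq. (3). It follows that $G(P,\tau)=\int e^{-\tau\varepsilon}dW(\varepsilon)$. Appendix C inverts this Laplace transform and obtains Eq. (5).

For the phonon number, take a normalized state of momentum $P\hat{\mathbf z}$ with $\langle\hat H\rangle\le E(P)+\varepsilon$. The inequality $\mathcal H_u\ge e(u)\ge-up(u)$ gives

$$Au^{3/2}\langle\hat N\rangle\ge u[P-p(u)]-\varepsilon .$$

With $u=3\varepsilon/Q$, this reads $\langle\hat N\rangle\ge(A_0/A-o(1))N_\varepsilon$. Since $A>A_0$ is arbitrary, Eq. (6) follows.

The upper bound in Eq. (7) is derived in Appendix A. For the lower bound, we use the inequality $E(|\mathbf P-\mathbf k|)-E(P)\ge-kP/m_I$, proved for every cutoff in Sec. 3 of Ref. [10]. It limits the slope of $E$ to $P/m_I$, so the slope can equal $c$ only for $P\ge m_Ic$.

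## V. Loschmidt Echo

The echo $S(t)=\int e^{-i\varepsilon t}dW(\varepsilon)$ extends analytically to the lower half-plane. There it is bounded by one, and $S(-i\tau)=G(P,\tau)$. We use this as in Khalfin's argument against exponential decay [18]. Since $\ln|S|$ is subharmonic and $|S(-t)|=|S(t)|$, the Poisson inequality gives

$$\ln G(P,\tau)\le\frac2\pi\int_0^\infty\frac{\ln|S(x\tau)|}{1+x^2}\,dx.\tag{32}$$

Suppose that $\ln|S(t)|\le-a\lambda_t$ for some $a>0$ and all large $t$. We divide Eq. (32) by $\lambda_\tau$ and use $\lambda_{x\tau}/\lambda_\tau\to x^{1/3}$. Equation (4) and Fatou's lemma give

$$Q\ge\frac{2a}\pi\int_0^\infty\frac{x^{1/3}}{1+x^2}\,dx=\frac{2a}{\sqrt3}.$$

This proves Eq. (8).

Next, let $\chi\ge0$ be smooth and compactly supported with $\int\chi=1$, and let $\hat\chi$ be its Fourier transform. The average of the echo over a window of length $\ell$ is

$$\bar S_\ell(t)=\int\chi(x)\,S(t+\ell x)\,dx=\int e^{-i\varepsilon t}\,\hat\chi(\ell\varepsilon)\,dW(\varepsilon).$$

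Splitting the last integral at $\varepsilon=\ell^{-1/2}$ and using Eq. (5), we obtain, for every $n$,

$$\sup_t|\bar S_\ell(t)|\le W(\ell^{-1/2})+\sup_{y\ge\sqrt\ell}|\hat\chi(y)|=O(\ell^{-n}).\tag{33}$$

Suppose Eq. (9) held. We may assume $\beta\le1$. On a window of length $\ell=t^{\beta/2}$, both $t^{-\gamma}$ and $e^{i\theta}$ are constant up to a factor $1+o(1)$. Then $|\bar S_\ell(t)|=(|s_0|+o(1))t^{-\gamma}$, which contradicts Eq. (33). This completes the proof of result (II).

## VI. Conclusion

In the Cherenkov regime of the Bogoliubov-Fröhlich model, the RF spectrum extends exactly down to the line $E_*+cP$ and vanishes there faster than any power. The leading exponent is fixed by the excess momentum $P-P_*$ and the curvature of the phonon dispersion. Equation (4) expresses this law through the quantity sampled by diagrammatic Monte Carlo.

The limits are not uniform in the coupling, and our lower bound contains relative corrections of order $\ln\ln\tau/\ln\tau$. The results are therefore compatible with golden rule decay, or with the power law fitted in Ref. [6], over a finite range of times. They show that the former must end, and that the latter cannot persist as a tail at the FMGS frequency. The full real-time asymptotics and the effect of two-phonon vertices remain open.

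## Appendix A: Sonic Polaron Derivation

Here we prove Eqs. (16)-(18) for small $u>0$. Write $\mathcal E_u(\mathbf P)=\inf\operatorname{spec}\mathcal H_u(\mathbf P)$.

*Existence of the ground state.* By rotation invariance of $\hat H+\kappa\hat N$, it suffices to minimize over $\mathbf P=P\hat{\mathbf z}$ with $P\ge0$. The function $\mathcal E_u-P^2/2m_I$ is an infimum of affine functions. It is therefore concave and continuous.

By Eq. (15), $w_{\mathbf k}-\delta uk_z/2\ge\delta\tilde\omega_{\mathbf k}/2$. Completing the square in $\mathcal H_u-\delta uP_z/2$ then gives $\mathcal E_u(P\hat{\mathbf z})\ge\delta uP/2-C$. A minimizer $\mathbf p=p(u)\hat{\mathbf z}$ therefore exists.

For $\kappa>0$ and a finite cutoff, the essential spectrum of $\mathcal H_u(\mathbf P)$ begins at

$$\inf_{n\ge1}\ \inf_{\mathbf k_1,\dots,\mathbf k_n}\Big[\mathcal E_u\Big(\mathbf P-\sum_j\mathbf k_j\Big)+\sum_jw_{\mathbf k_j}\Big].$$

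This is Theorem 1.2 of Ref. [19], stated for the present model in Sec. 3 of Ref. [10]. The expression is at least $e(u)+\delta\kappa$. Hence $\mathcal H_u(\mathbf p)$ has a ground state $|\psi_u\rangle$.

We may take its momentum space wavefunctions to be nonnegative, since replacing them by their moduli does not raise the energy. Using $|\psi_u\rangle$ as a trial state at momenta near $\mathbf p$ gives the stationarity condition

$$p(u)=m_I(c+u)+\langle\psi_u|\hat K_z|\psi_u\rangle.\tag{A1}$$

*Phonon content.* Commuting annihilation operators through $\mathcal H_u$ gives the standard pull-through identity [20],

$$\Big[\mathcal H_u\Big(\mathbf p-\sum_j\mathbf k_j\Big)-e(u)+\sum_jw_{\mathbf k_j}\Big]\prod_j\hat b_{\mathbf k_j}|\psi_u\rangle=\sum_jv_{k_j}\prod_{i\ne j}\hat b_{\mathbf k_i}|\psi_u\rangle .$$

Because $e(u)$ is the minimum over all momenta, the operator in brackets is at least $\sum_jw_{\mathbf k_j}$. Induction on $n$ yields

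$$\big\|\hat b_{\mathbf k_1}\cdots\hat b_{\mathbf k_n}\psi_u\big\|\le\prod_{j=1}^n\frac{v_{k_j}}{w_{\mathbf k_j}}.\tag{A2}$$

With Eq. (A1), this gives $p(u)\le m_I(c+u)+\int kv^2/w^2$. By Eqs. (12) and (15) and dominated convergence, the right side tends to the upper bound in Eq. (7).

*Convergence of the momentum.* For the moment, define $P_*=\limsup_{u\to0}p(u)$. The lower bound in Eq. (17) follows from $\mathcal H_0\ge0$. We also have $\limsup_{u\to0}e(u)\le0$. Indeed, $\langle\mathcal H_u\rangle\to\langle\mathcal H_0\rangle$ in every fixed state with finitely many phonons of bounded momentum, and these states form a core.

Call a phonon soft if $k\le\rho$. Let $\hat{\mathbf K}_<$ be the momentum of the soft phonons and $\hat N_>$ the number of the others. Put

$$\hat B=\int_{k\le\rho}d^3k\,\Big[\tilde\omega_{\mathbf k}\hat b^\dagger_{\mathbf k}\hat b_{\mathbf k}-v_k(\hat b_{\mathbf k}+\hat b^\dagger_{\mathbf k})\Big]\ge-C\rho^3\ln\frac1\rho .$$

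For every $\mathbf P$,

$$\mathcal H_0(\mathbf P)-\hat B+\kappa\hat N_>-u(P_z-\hat K_{<,z})\ge e(u).\tag{A3}$$

To see this, note that the left side involves the soft phonons only through $\hat{\mathbf K}_<$. At a fixed value $\mathbf q$ of that operator, it equals $\mathcal H_u(\mathbf P-\mathbf q)$ projected onto states without soft phonons. This is at least $e(u)$.

Now take the expectation of Eq. (A3) in $|\psi_{u'}\rangle$, at $\mathbf P=p(u')\hat{\mathbf z}$. In that state $\langle\mathcal H_0\rangle\le e(u')+u'p(u')$. Equations (A2), (15) and (12) give $\langle\hat N_>\rangle\le C\ln(1/\rho)$ and $\langle\hat K_{<,z}\rangle\le C\rho$, uniformly in $u'$. Letting $u'\to0$ along a sequence with $p(u')\to P_*$, we find

$$e(u)\le-uP_*+C(\rho^3+\kappa)\ln(1/\rho)+Cu\rho .$$

The choice $\rho=\sqrt u$ gives the upper bound in Eq. (17). The two sides of Eq. (17) imply $p(u)\ge P_*-C\sqrt u\ln(1/u)$. The upper limit is therefore a limit, which proves Eq. (16).

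*Vacuum overlap.* Let $F_n=\langle0|\hat b_{\mathbf k_1}\cdots\hat b_{\mathbf k_n}|\psi_u\rangle\ge0$. The eigenvalue equation in the $n$-phonon sector is

$$\Big[T_u\Big(\mathbf p-\sum_j\mathbf k_j\Big)+\sum_jw_{\mathbf k_j}-e(u)\Big]F_n=\int d^3k\,v_kF_{n+1}+\sum_jv_{k_j}F_{n-1}.$$

When all $k_j\le\Lambda$, the bracket is at most $C(n+1)^2$. Drop the last sum, multiply by $\prod_jv_{k_j}$ and integrate. The numbers $I_n=\int F_n\prod_jv_{k_j}$ then obey $I_{n+1}\le C(n+1)^2I_n$, so that $I_n\le C^n(n!)^2F_0$.

By Eq. (A2), $F_n\le(\delta\kappa)^{-n}\prod_jv_{k_j}$. The probability of finding $n$ phonons thus satisfies

$$\frac1{n!}\int F_n^2\le n!\,(C/\kappa)^nF_0 .$$

Equations (A2) and (12) also give $\langle\hat N\rangle\le C\ln(1/\kappa)$. By Markov's inequality, the sectors with $n\le2\langle\hat N\rangle$ carry at least half of the probability. Summing over them gives $\frac12\le F_0\,e^{C\ln^2\kappa}$, which is Eq. (18).

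## Appendix B: Soft-Phonon Weight Derivation

Here we prove Eq. (31). Put $Q'=P-P_0$ and $J=\lceil L\rceil$. Let $N$ be the multiple of $J$ nearest to $Q'(6\alpha\tau/L)^{1/3}$, and let $q=Q'/N$. For large $\tau$,

$$\tau\alpha q^3=(1+o(1))\frac L6,\qquad \ln N\le\frac L3,\qquad \frac{NL}2=(1+o(1))\,Q\lambda_\tau.\tag{B1}$$

Take $\mathcal C$ to be all lines with $k\le2Jq$. By Eq. (12), $|\sigma|\le C\tau J^3q^3L\le CL^5$. All terms of $\Xi$ are positive, so we may keep only the following diagrams.

*Long lines.* Divide the window $[1,1+\tau/J^3]$ into $N$ emission slots of length $\Delta=\tau/(J^3N)\ge1$. Their mirror images under $r\to\tau-r$ are the absorption slots. There are $N$ long lines, with exactly one emission or absorption in each slot.

Their momenta are $q\hat{\mathbf z}+\mathbf y_j$. We require each $\mathbf y_j$, and also $\sum_j\mathbf y_j$, to lie in the box

$$[-q^2/J,\,q^2/J]^2\times[-q/J,\,q/J].$$

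The allowed momenta have volume at least $(q^5/J^3)^N$. Indeed, choose the $\mathbf y_j$ in turn, giving each component the sign opposite to that of the preceding partial sum. This leaves one octant of the box at each step, and keeps all partial sums in the box.

For these momenta, $v_k^2\ge q/C$ and

$$\tilde\omega_{\mathbf k}\le\alpha k^3+\frac{ck_\perp^2}{2k_z}\le\alpha q^3(1+C/J).$$

Labeled lines can be assigned to the slots in $(N!)^2$ ways, and removing the labels divides by $N!$. The total $\sigma$-weight of the long lines is thus at least

$$N!\,\Big(\frac{\Delta^2q^6}{CJ^3}\Big)^Ne^{-N\tau\alpha q^3(1+C/J)}\ge(CJ^9N)^{-N}e^{-(1+o(1))NL/6}\ge e^{-(1+o(1))NL/2}.\tag{B2}$$

We used $N!\ge(N/e)^N$, $\tau q^3\ge1$ and Eq. (B1).

*Buffer lines.* Group the emission slots into $N/J$ blocks of $J$ consecutive slots. For each block, add one line that is emitted during $(0,1)$ and absorbed during the first unit of time of the block. Its momentum must lie within $1/\tau$ of the total momentum of the $J$ long lines emitted in that block. Add buffer lines for the absorption slots in the mirrored way.

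A buffer line has $k_z=Jq+O(q)$ and $k_\perp\le Cq^2$. Hence it belongs to $\mathcal C$, and $\tilde\omega_{\mathbf k}\le CJ^3q^3$. It lasts at most $2+\tau/J^3$, so its propagator is at least $e^{-C\tau q^3}\ge\tau^{-C}$.

After including $v_k^2$ and the volume of allowed times and momenta, each buffer line has weight at least $\tau^{-C}$, whatever the long lines are. The $2N/J$ buffer lines together contribute at least $e^{-CN}$. The time intervals distinguish the buffer lines from one another and from the long lines, so no diagram is counted twice.

*Recoil.* Let $\mathbf h(r)=Q'\hat{\mathbf z}-\mathbf K_Y(r)$. There are three time ranges.

1. During the first and last unit of time, $h\le C$.
2. Inside either window, every block except the current one is represented either by its $J$ long lines or by its buffer line. Hence $h\le CJq+N/(J\tau)\le CJq$.
3. Between the windows, $h=|\sum_j\mathbf y_j|\le Cq/J$.

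It follows that

$$\int_0^\tau h^2\,dr\le C+CJ^2q^2\frac{\tau}{J^3}+\frac{C\tau q^2}{J^2}\le\frac{C\tau q^3N}{J}\le CN.\tag{B3}$$

Combining Eq. (B2), the buffer weight and Eq. (B3) gives $\ln\Xi\ge-(1+o(1))NL/2-CN$. By Eq. (B1), this is Eq. (31).

## Appendix C: Spectral Weight Derivation

The step from Eq. (4) to Eq. (5) is a case of de Bruijn's Tauberian theorem [21]. We give the short argument.

Write $\varphi=Q\lambda_\tau$ and $\varepsilon_\tau=\varphi/(3\tau)$. For large $\tau$, $\varepsilon_\tau$ decreases continuously to zero. At $\varepsilon=\varepsilon_\tau$ we have $N_\varepsilon=Q(6\alpha\tau/L)^{1/3}$, and so

$$N_\varepsilon\ln N_\varepsilon=(\tfrac23+o(1))\,\varphi .\tag{C1}$$

The upper bound on $W$ is immediate:

$$W(\varepsilon_\tau)\le e^{\tau\varepsilon_\tau}G(P,\tau)=e^{-(2/3+o(1))\varphi}.$$

For the lower bound, consider the probability measure $d\pi=e^{-\tau\varepsilon}dW/G(P,\tau)$. For fixed $x>-1$, Eq. (4) gives

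$$\int e^{-x\tau(\varepsilon-\varepsilon_\tau)}\,d\pi=\exp\Big\{\big[1+\tfrac x3-(1+x)^{1/3}+o(1)\big]\varphi\Big\}.$$

The function $1+x/3-(1+x)^{1/3}$ is $O(x^2)$. Markov's inequality, with small $x$ of either sign, shows that $\pi(|\varepsilon-\varepsilon_\tau|>\eta\varepsilon_\tau)\to0$ for each $\eta>0$. For large $\tau$, it follows that

$$W\big((1+\eta)\varepsilon_\tau\big)\ge\tfrac12\,G(P,\tau)\,e^{(1-\eta)\tau\varepsilon_\tau}=e^{-(2/3+\eta/3+o(1))\varphi}.$$

Replacing $\varepsilon$ by $(1+\eta)\varepsilon$ changes $N_\varepsilon\ln N_\varepsilon$ by a factor $1+O(\eta)$. Using Eq. (C1) and letting $\eta\to0$ proves Eq. (5).
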